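\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\hV}{\widehat{V}}
\newcommand{\lp}{\triangleright}
\newcommand{\rp}{\triangleleft}

\begin{document}

\title{Local integration of Lie brackets by commuting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cabrera, M\u{a}rcu\c{t} and Salazar
that a spray on a Lie algebroid determines a local Lie groupoid integrating it.
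The spray provides two commuting vector fields, one moving the target of an
arrow and the other moving its source, and associativity is the statement that
their flows commute. No homotopies of algebroid paths are needed. We also
recover the equivalence between germs of local Lie groupoids and Lie algebroids.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Lie's third theorem fails for Lie algebroids: some of them do not come from any
Lie groupoid \cite{AM,CF}. Close to the units, however, nothing goes wrong. If
one asks only for a \textbf{local Lie groupoid}, whose operations are defined on
arrows near the units, the classical correspondence is restored:

\begin{theorem}[{\cite[Theorem 1.1]{CMS}}]\label{thm:equiv}
The Lie functor is an equivalence from the category of local Lie groupoids, with
germs along the units of local groupoid maps as morphisms, to the category of
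Lie algebroids.
\end{theorem}

There are two things to prove:
\begin{itemize}
\item[(A)] A morphism between the Lie algebroids of two local Lie groupoids is
induced by exactly one germ of local groupoid map.
\item[(B)] Each Lie algebroid is integrated by some local Lie groupoid.
\end{itemize}

Part (A) yields to classical methods, and the difficulty lies in (B). This was
announced by Pradines \cite{Pra}. Coste, Dazord and Weinstein \cite{CDW} treated
Poisson manifolds, and Crainic and Fernandes obtained the general case from the
Banach manifold of $A$-paths \cite[Corollary 5.1]{CF}. Cabrera, M\u{a}rcu\c{t}
and Salazar \cite{CMS}, building on work of Yudilevich \cite{Yud}, then gave an
explicit finite-dimensional construction; see \cite{FZ} for a survey. Recently
Shaltut \cite{Sha} extended the result to first-order Banach--Lie algebroids, by
adapting that construction to local trivializations and gluing.

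\medskip

The purpose of this paper is to give a simpler proof of the main result of
\cite{CMS}, which is Theorem 3.8 there and Theorem \ref{thm:main} here. It starts
from a \textbf{spray} $V$ on a Lie algebroid $q:A\to M$, with flow $\phi^t$. The
spray determines a bundle map $\theta:\ker(dq)\to A$ near the zero section,
called the \textbf{realization form}. The theorem says that the following maps
define a local Lie groupoid integrating $A$, with Maurer--Cartan form $\theta$:
\begin{itemize}
\item the zero section $M\subset A$, as units;
\item $\sigma=q$ and $\tau=q\circ\phi^1$, as source and target;
\item $\iota=-\phi^1$, as inversion;
\item $\mu(a,b)=k_1$, as multiplication, where $k_t\in A_{q(b)}$ solves
$\theta(\dot k_t)=\phi^t(a)$ with $k_0=b$.
\end{itemize}

Our proof treats source and target on an equal footing. A Jacobi field along a
short geodesic is determined by its values at the two ends, and these can be
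prescribed freely. The same holds on a Lie algebroid, and the Lie bracket is
computed separately at each end (Lemma \ref{lem:ends}). Moving the target of an
arrow therefore commutes with moving its source. This gives two products. The
first, $a\lp b=\mu(a,b)$, drags the target of $b$ along the geodesic of $a$. The
second, $a\rp b$, drags the source of $a$ backwards along the geodesic of $b$.
Since the two motions commute,
\[
(a\lp g)\rp c=a\lp(g\rp c).
\]
Taking for $g$ a unit shows that the two products agree, and then the same
identity is associativity.

\medskip

{\bf Commuting flows vs variations of $A$-paths.}
In \cite{CMS}, associativity is deduced from the right invariance of $\theta$.
That invariance is proved by constructing two Lie algebroid morphisms from the
tangent bundle of a square to $A$, and comparing them by the lemma on variations
of $A$-paths \cite[Proposition 1.3]{CF}; see \cite[Lemmas 2.7, 3.6, 3.11]{CMS}.
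This whole step disappears here. Our proof of Theorem \ref{thm:main} uses no
$A$-homotopies, time-dependent sections, Maurer--Cartan equation or Frobenius
theorem. Apart from the two textbook constructions needed to define $\theta$, it
uses the basic theory of ODEs and the fact that commuting vector fields have
commuting flows.

Several ingredients are borrowed. From \cite{CMS} come the definition of
$\theta$, the identity \eqref{eq:euler}, and the rescaling in the last step of
the proof. Lemma \ref{lem:segments} is an infinitesimal, two-sided form of
\cite[Lemma 3.13]{CMS}. All identities taken from there are proved again below.
Recovering a multiplication from two commuting actions is an idea that goes back
to Lie's reciprocal groups, and it underlies the use of dual pairs in
\cite{CDW}. The closest relative of Lemma \ref{lem:ends} known to us is the
self-dual pair which Frejlich and M\u{a}rcu\c{t} \cite{FM} obtain from a spray on
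a Dirac structure. Identifying two products by inserting a unit is a variant of
the Eckmann--Hilton argument \cite{EH}. What is new, to our knowledge, is Lemma
\ref{lem:ends} for an arbitrary Lie algebroid as the starting point of the
construction, and the resulting proof of the groupoid axioms.

\medskip

{\bf Contents.} Section \ref{sec:local} fixes the terminology and, for
completeness, proves (A) by the classical method of foliating the graph. Section
\ref{sec:spray} proves the main theorem, and with it (B). It uses only the
definitions from Section \ref{sec:local}.

\section{Local Lie groupoids and their morphisms}\label{sec:local}

In this section we recall the setting of \cite{CMS} and show that the Lie functor
is full and faithful.

\subsection{Definitions and conventions}

Let $G$ be a manifold, $M\subset G$ a closed embedded submanifold, and
$\sigma:G\to M$ a submersion with $\sigma|_M=\id$. A dashed arrow denotes a
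smooth map defined on a neighborhood of $M$. A \textbf{local Lie groupoid}
structure on $(G,M,\sigma)$ consists of maps
\[
\tau:G\dto M,\qquad \iota:G\dto G,\qquad \mu:G^{(2)}\dto G,\quad \mu(g,h)=gh,
\]
with $\tau|_M=\id$. Here $G^{(k)}$ is the manifold of strings $(g_1,\dots,g_k)$
with $\sigma(g_i)=\tau(g_{i+1})$, which contains $M$ diagonally. Each of the
groupoid axioms
\begin{gather*}
\sigma\circ\iota=\tau,\qquad \tau\circ\iota=\sigma,\qquad
\sigma(gh)=\sigma(h),\qquad \tau(gh)=\tau(g),\\
\tau(g)g=g=g\sigma(g),\qquad \iota(g)g=\sigma(g),\qquad g\iota(g)=\tau(g),
\qquad (gh)k=g(hk)
\end{gather*}
is required to hold on some neighborhood of $M$ in the appropriate $G^{(k)}$. A
\textbf{local groupoid map} $F:G_1\dto G_2$ sends units to units and satisfies
$F(gh)=F(g)F(h)$ near $M_1$.

\begin{convention}\label{conv}
All statements are made near $M$, and we shrink neighborhoods finitely many times
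without comment. This is legitimate because our maps send units to units, and
because every curve we consider depends continuously on its data and is constant
when the data are units. By compactness of the time interval, such a curve stays
in any prescribed neighborhood of $M$ once the data are near $M$. Likewise, a
vector field vanishing on $M$ has a flow defined for $|t|\le 2$ near $M$.
\end{convention}

\subsection{The Lie algebroid and the Maurer--Cartan form}

Put $T^\sigma G=\ker(d\sigma)$ and $A=T^\sigma G|_M$. For $g$ near $M$, right
translation $R_g(h)=hg$ induces an isomorphism $dR_g:A_{\tau(g)}\to T^\sigma_gG$.
The inverses of these maps make up the \textbf{Maurer--Cartan form}
$\theta_G:T^\sigma G\dto A$, which is right invariant by associativity. A section
$\alpha$ of $A$ defines the vector field $\alpha^R_g=dR_g(\alpha_{\tau(g)})$. The
\textbf{Lie algebroid of $G$} is $A$, with anchor $\rho=d\tau|_A$ and with the
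bracket determined by $[\alpha,\beta]^R=[\alpha^R,\beta^R]$. The vector field
$\alpha^R$ is $\tau$-related to $\rho(\alpha)$. The Lie functor sends a local
groupoid map $F$ to $dF|_{A_1}$.

Recall that a bundle map $f:A_1\to A_2$ over $f_M:M_1\to M_2$ is a \textbf{Lie
algebroid morphism} exactly when its graph is a Lie subalgebroid of
$A_1\times A_2$ (see e.g.\ \cite{Mei}). To spell this out, call a section of
$A_1\times A_2$ \emph{adapted} if along $\gr(f_M)$ it takes values in $\gr(f)$.
The condition is that adapted sections are closed under the bracket and that
their anchors are tangent to $\gr(f_M)$.

\subsection{Integration of morphisms}

A \textbf{tubular structure} on $G$ is a tubular neighborhood $A\dto G$ of $M$
which sends the fibers of $A$ into the source fibers. One is given by the
exponential map of a Riemannian metric on these fibers. Transporting scalar
multiplication, we get a path $t\mapsto tg$ from $\sigma(g)$ to $g$ inside a
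source fiber.

\begin{theorem}[{\cite[Theorem 2.4]{CMS}}]\label{thm:morph}
Let $G_1,G_2$ be local Lie groupoids, with Lie algebroids $A_1,A_2$ and
Maurer--Cartan forms $\theta_1,\theta_2$. Each Lie algebroid morphism
$f:A_1\to A_2$ is induced by a unique germ of local groupoid map $F:G_1\dto G_2$.
For any tubular structure on $G_1$ one has $F(g)=k_1$, where the path $k_t$ lies
in a source fiber of $G_2$ and solves
\begin{equation}\label{eq:ODEmorph}
\theta_2(\dot k_t)=f\,\theta_1\Big(\frac{d}{dt}\,tg\Big),\qquad
k_0=f_M(\sigma(g)).
\end{equation}
\end{theorem}

The argument is the usual one for Lie's second theorem (cf.\ \cite{MX,MM}), with
multiplicativity checked as in \cite{CMS}.

\begin{proof}
Near the units, $N=\{(g,k)\in G_1\times G_2:\tau(k)=f_M(\tau(g))\}$ is a
submanifold and $N\to G_1$ is a submersion. Along $N$, consider the vector bundle
\[
D=\{(u,v)\in T^\sigma G_1\times T^\sigma G_2:\ \theta_2(v)=f\,\theta_1(u)\}.
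\]
It is spanned by the right invariant vector fields of the adapted sections. These
are tangent to $N$ and closed under the bracket, so $D$ is an involutive
distribution on $N$. It projects isomorphically onto $T^\sigma G_1$. Thus a path
in a source fiber of $G_1$ has at most one lift tangent to $D$ with a given
initial point, found by solving an ODE.

Equation \eqref{eq:ODEmorph} says that $(tg,k_t)$ is the lift of $tg$ starting at
$(x,f_M(x))$, where $x=\sigma(g)$. The lift is constant if $g$ is a unit. So
$F(g):=k_1$ is defined and smooth near $M_1$, restricts to $f_M$, and intertwines
sources and targets. As $g$ varies in $\sigma^{-1}(x)$, the point $(g,F(g))$
stays on the leaf of $D$ through $(x,f_M(x))$. A smooth map with values in one
leaf is tangent to the foliation \cite[Chapter 19]{Lee}, hence
\begin{equation}\label{eq:intertwine}
\theta_2\circ dF=f\circ\theta_1\quad\text{on }T^\sigma G_1 .
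\end{equation}
Along $M_1$ this reads $dF|_{A_1}=f$. By \eqref{eq:intertwine} and right
invariance, the curves
\[
\big((tg)h,\ F((tg)h)\big)\qquad\text{and}\qquad\big((tg)h,\ F(tg)F(h)\big)
\]
are tangent to $D$. They lift the same path and start at $(h,F(h))$, so
$F(gh)=F(g)F(h)$.

Conversely, let $F'$ be a local groupoid map inducing $f$. Differentiating
$F'(hg)=F'(h)F'(g)$ in $h$ at $h=\tau(g)$ gives \eqref{eq:intertwine} for $F'$.
Then $F'(tg)$ solves \eqref{eq:ODEmorph}, and $F'=F$ near $M_1$.
\end{proof}

\section{The local Lie groupoid of a spray}\label{sec:spray}

In this section we prove the main theorem. Throughout, $q:A\to M$ is a Lie
algebroid with anchor $\rho$, and $M$ is identified with the zero section.

\subsection{Sprays and realization forms}

Let $m_\lambda:A\to A$ be multiplication by $\lambda\in\R$. A \textbf{spray} is a
vector field $V$ on $A$ with
\begin{equation}\label{eq:spray}
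dq(V_a)=\rho(a),\qquad V_{\lambda a}=\lambda\,dm_\lambda(V_a)
\qquad(a\in A,\ \lambda\in\R).
\end{equation}
Sprays exist: lift $\rho(a)$ horizontally to $a$, using any linear connection on
$A$. Fix a spray $V$. It vanishes on $M$, and its flow $\phi^t$ satisfies
\begin{equation}\label{eq:homog}
\phi^t(\lambda a)=\lambda\,\phi^{\lambda t}(a),
\end{equation}
since by \eqref{eq:spray} the right side is an integral curve of $V$. We call
$t\mapsto\phi^t(a)$ the \textbf{geodesic} of $a$. Put
\[
\sigma=q,\qquad \tau=q\circ\phi^1,\qquad \iota=-\phi^1 .
\]
These maps fix $M$ pointwise, and $\sigma\circ\iota=\tau$. By \eqref{eq:homog} we
have $\iota\circ\iota=\id$, and so $\tau\circ\iota=\sigma$.

The definition of $\theta$ involves two standard constructions. The first is the
\textbf{pullback Lie algebroid} \cite{HM}
\[
B=q^!A=\{(u,b)\in TA\times A:\ dq(u)=\rho(b)\}
\]
over the manifold $A$. Its anchor is $(u,b)\mapsto u$. The other projection,
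$p(u,b)=b$, maps $B_g$ onto $A_{q(g)}$ with kernel $T^q_gA=\ker(d_gq)$. For
sections $e_i$ of $A$ and functions $r^i,s^i$ on $A$, the bracket is (summing
over repeated indices)
\begin{equation}\label{eq:bracket}
\big[(u,r^ie_i),(v,s^je_j)\big]=
\big([u,v],\ r^is^j[e_i,e_j]+u(s^j)e_j-v(r^i)e_i\big).
\end{equation}
Say that a section $w$ of $B$ \emph{projects to} $\alpha\in\Gamma(A)$ if
$p\circ w=\alpha\circ q$. By \eqref{eq:bracket}, if $w,w'$ project to
$\alpha,\alpha'$, then $[w,w']$ projects to $[\alpha,\alpha']$.

The second is the \textbf{flow of a section} \cite[Appendix A]{CF}, which we
apply to the section $\hV_g=(V_g,g)$ of $B$. The derivation $[\hV,\cdot\,]$
generates a flow $\Phi^t$ of vector bundle isomorphisms of $B$, covering $\phi^t$
and defined wherever $\phi^t$ is, with
\begin{equation}\label{eq:flow}
\frac{d}{dt}(\Phi^t)^*w=(\Phi^t)^*[\hV,w],\qquad\text{where}\quad
(\Phi^t)^*w=\Phi^{-t}\circ w\circ\phi^t .
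\end{equation}
Each $\Phi^t$ preserves brackets, by the Jacobi identity, and the anchor
intertwines it with $d\phi^t$.

Following \cite[Section 3.2]{CMS}, the \textbf{realization form} of $V$ is
\[
\theta=p\circ\Phi^1|_{T^qA},\qquad\theta_g:T^q_gA\cong A_{\sigma(g)}\to A_{\tau(g)} .
\]

\subsection{The two ends of a variation}

Instead of restricting $p\circ\Phi^1$ to the kernel of $p$, we keep both maps.
The \textbf{ends} of $w\in B_g$ are the pair
\[
\big(p(\Phi^1w),\ p(w)\big)\in A_{\tau(g)}\oplus A_{\sigma(g)} .
\]
They are the values at $t=1$ and $t=0$ of the ``Jacobi field''
$t\mapsto p(\Phi^tw)$. Let $E$ be the Euler vector field of $A$, regarded also as
the section $(E,0)$ of $B$.

\begin{lemma}\label{lem:ends}
There is a neighborhood $U$ of $M$ in $A$ such that, for $g\in U$, each pair
$(a,c)\in A_{\tau(g)}\oplus A_{\sigma(g)}$ is the pair of ends of exactly one
element of $B_g$. The anchor $\xi_g(a,c)\in T_gA$ of this element is smooth in
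$(g,a,c)$, linear in $(a,c)$, and has the following properties:
\begin{enumerate}
\item[(1)] $\xi_g(a,0)=\theta_g^{-1}(a)$, and $\theta$ is the identity along $M$;
\item[(2)] $\xi_g(\phi^1(g),g)=V_g$ and $\xi_g(\phi^1(g),0)=E_g$;
\item[(3)] $d\tau\,\xi_g(a,c)=\rho(a)$ and $d\sigma\,\xi_g(a,c)=\rho(c)$;
\item[(4)] for sections of $A$, the vector fields
$\xi(\alpha,\beta):g\mapsto\xi_g(\alpha_{\tau(g)},\beta_{\sigma(g)})$ satisfy
\[
[\xi(\alpha,\beta),\xi(\alpha',\beta')]=\xi([\alpha,\alpha'],[\beta,\beta']).
\]
\end{enumerate}
In particular, $\xi(\alpha,0)$ commutes with $\xi(0,\beta)$.
\end{lemma}

\begin{proof}
Homogeneity gives $[E,V]=V$. The second component of $\hV$ has linear functions
as coefficients in a frame of $A$, so \eqref{eq:bracket} gives $[E,\hV]=\hV$. By
\eqref{eq:flow}, both $(\Phi^t)^*\hV$ and $(\Phi^t)^*(E+t\hV)$ are then
independent of $t$. Hence
\begin{equation}\label{eq:euler}
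\Phi^1(\hV_g)=\hV_{\phi^1(g)},\qquad \Phi^1(E_g)=(E+\hV)_{\phi^1(g)} .
\end{equation}
So $\hV_g$ has ends $(\phi^1(g),g)$, and $E_g$ has ends $(\phi^1(g),0)$. The
latter says that $\theta_g(g)=\phi^1(g)$. For $g=\lambda a$ with $\lambda\ne0$
small, this and \eqref{eq:homog} give $\theta_{\lambda a}(a)=\phi^\lambda(a)$.
Letting $\lambda\to0$, we see that $\theta$ is the identity along $M$.

Let $U$ be the open set where $\theta_g$ is defined and invertible. The second
end $p:B_g\to A_{\sigma(g)}$ is onto, and on its kernel the first end is
$\theta_g$. So for $g\in U$, taking ends is an isomorphism
$B_g\to A_{\tau(g)}\oplus A_{\sigma(g)}$. This proves the first assertion,
together with (1) and (2).

If $w\in B_g$ has anchor $u$, then $\Phi^1w$ has anchor $d\phi^1(u)$. Thus (3) is
the defining equation of $B$, applied to $\Phi^1w$ and to $w$.

Finally, a section $w$ of $B|_U$ has ends $(\alpha\circ\tau,\beta\circ\sigma)$
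exactly when $\Phi^1_*w$ projects to $\alpha$ and $w$ projects to $\beta$. Both
$\Phi^1_*$ and projection respect brackets. So the ends of a bracket of two such
sections are the brackets of their ends, and applying the anchor gives (4).
\end{proof}

The unit and inverse laws will come from one family of arrows, the segments of a
geodesic.

\begin{lemma}\label{lem:segments}
For $a$ near $M$ and $s,t\in[0,1]$, put $a_{t,s}=(t-s)\,\phi^s(a)$. Then
\[
\partial_t\,a_{t,s}=\xi_{a_{t,s}}(\phi^t(a),0),\qquad
\partial_s\,a_{t,s}=\xi_{a_{t,s}}(0,\phi^s(a)).
\]
\end{lemma}

\begin{proof}
Write $g=a_{t,s}$ and $\lambda=t-s$. Then $g=\lambda\phi^s(a)$, and
$\phi^1(g)=\lambda\phi^t(a)$ by \eqref{eq:homog}. Using \eqref{eq:spray} and
Lemma \ref{lem:ends}(2),
\[
\lambda\,\partial_tg=E_g=\lambda\,\xi_g(\phi^t(a),0),\qquad
\lambda\,(\partial_t+\partial_s)g=V_g=\lambda\,\xi_g(\phi^t(a),\phi^s(a)).
\]
This gives the claim for $t\ne s$, and the case $t=s$ follows by continuity.
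\end{proof}

\subsection{The spray groupoid}

We now take $G=A$ as the space of arrows.

\begin{theorem}[{\cite[Theorem 3.8]{CMS}}]\label{thm:main}
For $(a,b)\in G^{(2)}$ near $M$, the equation
\begin{equation}\label{eq:ODE}
\theta(\dot k_t)=\phi^t(a),\qquad k_0=b,
\end{equation}
has a unique solution $k_t\in U\cap A_{\sigma(b)}$, $t\in[0,1]$. The maps
$\sigma=q$, $\tau=q\circ\phi^1$, $\iota=-\phi^1$ and $\mu(a,b)=k_1$ form a local
Lie groupoid structure on $(A,M,q)$. Its Maurer--Cartan form is $\theta$, and its
Lie algebroid is $A$.
\end{theorem}

For the proof, consider the submanifold
\[
Z=\{(a,g,c)\in A\times U\times A:\ q(a)=\tau(g),\ q(c)=\sigma(g)\}
\]
and put
\[
X_{(a,g,c)}=\big(V_a,\ \xi_g(a,0),\ 0\big),\qquad
Y_{(a,g,c)}=\big(0,\ \xi_g(0,c),\ V_c\big).
\]

\begin{lemma}\label{lem:commute}
$X$ and $Y$ are commuting vector fields on $Z$, and they vanish on the diagonal
copy of $M$.
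\end{lemma}

\begin{proof}
They are tangent to $Z$ by Lemma \ref{lem:ends}(3) and \eqref{eq:spray}, and they
vanish where $a=0$ and $c=0$. Near a point of $Z$, write $a=a^ie_i$ and
$c=c^je'_j$, with sections $e_i$ and $e'_j$ of $A$ that form frames near $q(a)$
and $q(c)$. Then $X$ and $Y$ are the restrictions of the following local vector
fields on $A\times U\times A$:
\[
V^{(1)}+a^i\,\xi(e_i,0),\qquad V^{(3)}+c^j\,\xi(0,e'_j),
\]
where $V^{(1)}$ and $V^{(3)}$ are the copies of $V$ on the outer factors. The
first neither depends on $c$ nor moves it, and the second neither depends on $a$
nor moves it. Their bracket is therefore $a^ic^j\,[\xi(e_i,0),\xi(0,e'_j)]$, which
is zero by Lemma \ref{lem:ends}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: two products.} For $(a,g)$ and $(g,c)$ in $G^{(2)}$ near $M$, define
\begin{align*}
a\lp g&=k_1, &&\text{where}\quad \dot k_t=\xi_{k_t}(\phi^t(a),0),\quad k_0=g,\\
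g\rp c&=h_0, &&\text{where}\quad \dot h_s=\xi_{h_s}(0,\phi^s(c)),\quad h_1=g.
\end{align*}
These are the equations for the middle component of an integral curve of $X$,
respectively $Y$. So they have unique solutions on $[0,1]$, smooth in the data,
and the flows of $X$ and $Y$ satisfy
\begin{equation}\label{eq:flows}
\phi_X^1(a,g,\,\cdot\,)=(\phi^1(a),\,a\lp g,\,\cdot\,),\qquad
\phi_Y^{-1}(\,\cdot\,,g,\phi^1(c))=(\,\cdot\,,\,g\rp c,\,c),
\end{equation}
where the dot marks a component which stays fixed and plays no role. By Lemma
\ref{lem:ends}(1), the equation for $k_t$ is \eqref{eq:ODE}, so
$a\lp g=\mu(a,g)$. Since the flows stay in $Z$, we have
$\sigma(a\lp g)=\sigma(g)$ and $\tau(a\lp g)=\tau(a)$, and likewise for $\rp$.

\smallskip
\emph{Step 2: the axioms.} Commuting vector fields have commuting flows, provided
one of the two composites is defined on the whole rectangle of times
\cite[Theorem 9.44]{Lee}. By Lemma \ref{lem:commute} and Convention \ref{conv},
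this applies to $X$ and $Y$ near $M$. For $(a,g,c)\in G^{(3)}$, evaluate
$\phi_Y^{-1}\circ\phi_X^1=\phi_X^1\circ\phi_Y^{-1}$ at $(a,g,\phi^1(c))\in Z$. By
\eqref{eq:flows}, the middle components give
\begin{equation}\label{eq:mixed}
(a\lp g)\rp c=a\lp(g\rp c).
\end{equation}
Lemma \ref{lem:segments} exhibits solutions of the two equations of Step 1. It
shows that $a\lp a_{0,0}=a_{1,0}$ and $a_{t,1}\rp a=a_{t,0}$. Now
$a_{0,0}=\sigma(a)$, $a_{1,1}=\tau(a)$, $a_{1,0}=a$ and $a_{0,1}=\iota(a)$, so
\begin{equation}\label{eq:units}
a\lp\sigma(a)=a,\qquad \tau(a)\rp a=a,\qquad \iota(a)\rp a=\sigma(a).
\end{equation}
Take $g=\sigma(a)=\tau(c)$ in \eqref{eq:mixed}. By \eqref{eq:units}, the result is
$a\rp c=a\lp c$. Thus both products equal $\mu$. Then \eqref{eq:mixed} is
associativity, and \eqref{eq:units} gives the two unit laws and one inverse law.
The other inverse law follows on replacing $a$ by $\iota(a)$.

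\smallskip
\emph{Step 3: differentiation.} Let $k_t$ solve \eqref{eq:ODE} for $(a,g)$, and
let $\lambda\in[0,1]$. By \eqref{eq:homog}, $k_{\lambda t}$ solves it for
$(\lambda a,g)$, so $\mu(\lambda a,g)=k_\lambda$. Differentiating at $\lambda=0$
gives
\[
dR_g(a)=\xi_g(a,0)=\theta_g^{-1}(a)
\]
for small $a\in A_{\tau(g)}$, and hence for all $a$ by linearity. So the
Maurer--Cartan form is $\theta$, and $\alpha^R=\xi(\alpha,0)$. By Lemma
\ref{lem:ends}(3) and (4), the anchor and the bracket which the groupoid induces
on $T^qA|_M=A$ are the given ones.
\end{proof}

Since sprays exist, Theorem \ref{thm:main} proves (B). Theorem \ref{thm:morph} is
(A), so Theorem \ref{thm:equiv} follows.

\begin{example}
Let $A=TM$, with the geodesic spray of a Riemannian metric. Then $B=T(TM)$,
$\Phi^t=d\phi^t$, and $t\mapsto p(\Phi^tw)$ is an ordinary Jacobi field. Near the
zero section, $(\tau,\sigma)$ identifies $TM$ with an open subset of $M\times M$,
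and taking ends is the differential of this identification. Thus
$\xi(\alpha,0)$ and $\xi(0,\beta)$ are vector fields on the two factors. Both
products of $(z,y)$ and $(y,x)$ equal $(z,x)$: the first moves the $y$ in $(y,x)$
to $z$, and the second moves the $y$ in $(z,y)$ to $x$.
\end{example}

\begin{example}
Let $A=\g$ be a Lie algebra, with $V=0$, and write $\ad_g=[g,\cdot\,]$. By
\eqref{eq:bracket} and \eqref{eq:flow}, the Jacobi field $b_t$ of $(u,c)\in B_g$
solves $\dot b_t=u-[g,b_t]$ with $b_0=c$. Solving $b_1=a$ for $u$ gives
\[
\xi_g(a,c)=\frac{\ad_g}{1-e^{-\ad_g}}\,a-\frac{\ad_g}{e^{\ad_g}-1}\,c .
\]
The equations of Step 1 are the two classical differential equations for the
Baker--Campbell--Hausdorff product, one in each argument. In the present
right invariant convention that product is $\mu(a,b)=a+b-\frac12[a,b]+\cdots$.
\end{example}

\end{document}
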